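\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\V{{\mathbb V}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\gr}{gr}

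\title{Prolongation along bracket generating distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neusser rewrote a class of semi-linear overdetermined systems on regular infinitesimal flag manifolds in the closed form $\tilde\nabla\Sigma+C(\Sigma)=0$. Her theorem prescribes the weighted symbol and assumes that the Levi factor has one dimensional center. We obtain a closed form from a hypothesis on the ordinary principal symbol alone: it should involve only the directions of a bracket generating distribution and have no complex characteristics in these directions. The system may be fully non-linear and of mixed order, its lower order terms may dominate in the weighted sense, and nothing is assumed about the ranks of its prolongations. The prolonged bundle does not depend on the system, and solutions are determined by jets of an explicit order. An example shows that Neusser's value for the rank of the bundle cannot be kept in this generality. For terms of lower weighted order we keep this sharp value and remove the assumption on the center.
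\end{abstract}

\maketitle

\section{Introduction}

To prolong a system of partial differential equations $D(s)=0$ on a manifold $M$ to closed form means to find a vector bundle $V$, a linear connection $\tilde\nabla$ on $V$ and a bundle map $C:V\to T^*M\otimes V$ such that the solutions correspond to those of $\tilde\nabla\Sigma+C(\Sigma)=0$. A solution is then determined by finitely many numbers at one point. It is desirable to recognise this property from the leading part of $D$, whatever the remaining terms are. Branson, \v Cap, Eastwood and Gover \cite{BCEG} achieved this for semi-linear operators on almost hermitian symmetric structures whose principal symbol is a Cartan projection.

Many systems differentiate to highest order only along a distribution $H\subsetneq TM$. Every covector annihilating $H$ is then characteristic, so the symbol is not of finite type in the sense of Spencer \cite{Spencer}. The usual remedy is Morimoto's calculus of weighted jets \cite{Morimoto}, in which a bracket of $i$ sections of $H$ has order $i$. Regular linear systems of weighted finite type were prolonged by Neusser \cite{N1} and, on contact manifolds, by Eastwood and Gover \cite{EG}; the involutive ones are studied in \cite{DMM}. For symmetry equations, Kruglikov \cite{K1,K2} bounded the solution space without assuming a constant symbol algebra, and extended Tanaka's finiteness criterion in terms of complex characteristics in $H^*$. Our starting point is the main theorem of Neusser's article \cite{N2}. It gives a closed form for every semi-linear operator on a regular infinitesimal flag manifold whose weighted symbol is a Cartan projection, provided that the Levi subalgebra $\g_0$ has one dimensional center. The rank of $V$ is the dimension of an irreducible representation of $\g$.

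In these prolongation results the remaining terms must be of lower \emph{weighted} order. This is a strong restriction. On a filtered manifold of depth $k$, a term of ordinary order $r-1$ can have weighted order $k(r-1)$, and adding it to an operator of order $r$ can destroy weighted finite type.

The main result of this article, Theorem \ref{main}, removes the restriction. We assume only that $H$ is bracket generating, that the ordinary principal symbol involves only the directions of $H$, and that it has no complex characteristics in $H^*$. Every smooth system with these properties, linear or not, has a closed form on a jet bundle whose order depends only on $\dim M$, the number of unknowns, the order of the system and the step of $H$. No further geometric structure is needed, and the result holds also at points where $H$ or the prolongations of the system are singular. Moreover, we give an explicit order of jets which determines solutions. For fixed $\dim M$ it is polynomial in the other three numbers.

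The mechanism is the integrability of characteristics, due to Guillemin, Quillen and Sternberg \cite{GQS}, Sato, Kawai and Kashiwara \cite{SKK} and Gabber \cite{Gabber}. For linear systems with analytic coefficients, this classical theorem already implies that the solution space is finite dimensional under our hypothesis. Malgrange \cite{Malgrange} proved integrability at generic points of non-linear analytic systems. Gabber's theorem concerns noetherian rings, so it does not apply to smooth functions on jet spaces, and it provides no bounds. We therefore prove the variants that we need.

We also discuss the size of $V$. On contact manifolds we bound the solution space of a linear system by $m^2$, where $m$ is the number of independent polynomial solutions of the symbol on $H_x$; this is optimal up to a factor of two. An example shows that the bound of \cite{N2} is false for general terms of lower ordinary order. For terms of lower weighted order we show in Corollary \ref{flag} that Neusser's theorem holds, with its sharp rank, for all types of flag structures and all combinations of orders.

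Section \ref{sec2} introduces the class of operators, Section \ref{sec3} contains the algebra, and Section \ref{sec4} contains the prolongation theorems.

\section{Operators of finite type along a distribution}\label{sec2}

Throughout, $M$ is a connected smooth manifold of dimension $n\ge2$ and $E\to M$ is a real vector bundle of rank $e$. Bundle maps are smooth but need not be linear. We write $J^rE$ for the ordinary jet bundles.

\subsection{The ordinary symbol}

A subbundle $H\subset TM$ is \emph{bracket generating of step at most $k$} if the iterated brackets of at most $k$ sections of $H$ span every tangent space. The shorter brackets need not span subbundles.

By a differential operator of order at most $r$ we mean a tuple $D=(D_1,\dots,D_d)$ of bundle maps $D_j:J^{r_j}E\to F_j$ into vector bundles, with $1\le r_j\le r$. Let $\cR\subset J^rE$ be its zero set. For $u\in J^r_xE$, differentiating $D_j$ along the fiber of $J^{r_j}E\to J^{r_j-1}E$ gives the symbol
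$$\sigma_u(D_j):S^{r_j}T_x^*M\otimes E_x\to (F_j)_x.$$

\begin{defin}\label{def}
The operator $D$ is of \emph{finite type along $H$} if the following hold.
\begin{enumerate}
\item For all $u$ in a neighbourhood of $\cR$, each $\sigma_u(D_j)$ factors through the restriction map to $S^{r_j}H_x^*\otimes E_x$.
\item For $u\in\cR$ there are no non-zero $\zeta\in H_x^*\otimes\C$ and $v\in E_x\otimes\C$ such that $\sigma_u(D_j)(\zeta^{r_j}\otimes v)=0$ for all $j$.
\end{enumerate}
\end{defin}

For a semi-linear operator the symbol depends only on $x$. If it satisfies (1) and (2) everywhere, the terms of order less than $r_j$ in $D_j$ are arbitrary.

\begin{ex}\label{heis}
On $\R^3$ let $X=\partial_x$, $Y=\partial_y+x\partial_z$ and $Z=[X,Y]=\partial_z$, and let $H$ be the contact distribution spanned by $X$ and $Y$. Every system
$$X^af=\Phi(j^{a-1}f),\qquad Y^bf=\Psi(j^{b-1}f)$$
is of finite type along $H$. One instance is $X^3f=Z^2f$, $Y^3f=0$. Its weighted principal parts $Z^2$ and $Y^3$ annihilate all functions of $x$, so it is not of weighted finite type.
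\end{ex}

\subsection{Comparison with the weighted symbol}\label{weighted}

Let $TM=T^{-k}M\supset\dots\supset T^{-1}M$ be a filtered manifold, and let $\cU=\bigoplus_{i\ge0}\cU_{-i}$ be the bundle of enveloping algebras of the graded Lie algebras $\gr(T_xM)$. The weighted jet bundles fit into exact sequences
$$0\to\cU_{-i}^*\otimes E\to\cJ^iE\to\cJ^{i-1}E\to0,$$
and weighted symbols compose according to the product of $\cU$, see \cite{Morimoto,N2}. Suppose that we are given vector bundle maps $\sigma_j:\cU_{-r_j}^*\otimes E\to F_j$. Define $V_i\subset V_i'\subset\cU_{-i}^*\otimes E$ as the annihilators of
\begin{equation}\label{Vi}
\sum_{r_j\le i}\cU_{-(i-r_j)}\cdot\sigma_j^*(F_j^*)\qquad\text{and}\qquad\sum_{r_j<i}\cU_{-(i-r_j)}\cdot\sigma_j^*(F_j^*),
\end{equation}
respectively. Weighted finite type means that $V_i=0$ for large $i$.

\begin{lem}
Suppose that $V_i=0$ for large $i$. Let each $D_j$ be the sum of a linear operator of weighted order $r_j$ with weighted symbol $\sigma_j$ and an arbitrary operator of ordinary order less than $r_j$. Then $D$ is of finite type along $H=T^{-1}M$.
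\end{lem}

\begin{proof}
A product of $r_j$ vector fields whose weighted orders add up to at most $r_j$ has all its factors in $H$. This gives (1). Extend $\zeta\in H_x^*\otimes\C$ by zero to a character of $\gr(T_xM)$, and then to an algebra homomorphism $\chi:\cU_x\to\C$. The ordinary symbol of $D_j$ maps $\zeta^{r_j}\otimes v$ to $\sigma_j(\chi|_{\cU_{-r_j}}\otimes v)$. If these values all vanish, then $\chi|_{\cU_{-i}}\otimes v$ lies in $V_i\otimes\C$ for every $i$, since $\chi$ is multiplicative. Hence $\zeta=0$ or $v=0$.
\end{proof}

In particular, the operators of \cite{N2} are of finite type along $T^{-1}M$, and remain so after any change of their terms of lower ordinary order.

\section{Characteristics and multiplicity estimates}\label{sec3}

\subsection{A trace lemma}

Both propositions of this section rest on the following form of the trace argument of \cite{GQS,Gabber}.

Let $O$ be a commutative local $\Q$-algebra whose maximal ideal $\m$ consists of nilpotent elements, and in which, of any two elements, one divides the other. Put $\kappa=O/\m$. Fix $\pi\in\m$ and $\eta\in\pi O$ with $\pi\eta=0$. Let $\cB$ be an associative $O$-algebra generated by finitely many elements $z_i$ with $[z_i,z_j]=\eta\omega_{ij}$, where $(\omega_{ij})$ is a skew integer matrix. Then all commutators lie in $\eta\cB$, the ideal $\pi\cB$ is central, and $\cB/\m\cB$ is a finitely generated commutative $\kappa$-algebra.

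Let $\p$ be a prime ideal of $\cB/\m\cB$; we use the same letter for its preimage in $\cB$. The identities
$$s^2a=(as+2[s,a])s,\qquad as^2=s(sa+2[a,s])$$
show that $\cB\setminus\p$ is a denominator set. So there is an exact localisation functor $\cP\mapsto\cP_\p$ on left $\cB$-modules, which is the usual one modulo $\eta$.

\begin{lem}\label{trace}
Let $\cP$ be a finitely generated $\cB$-module and $\p$ a minimal prime in the support of $\cP/\m\cP$. Assume that the kernel of every non-zero $c\in O$ on $\cP_\p$ lies in $\m\cP_\p$. Let $f,g,h\in\cB$ satisfy $[f,g]=\lambda h$ with $0\neq\lambda\in O$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ and $g$ annihilate $\cP/\pi\cP$;
\item[(b)] $\m=\pi O$ and $f,g\in\p$.
\end{enumerate}
Then $h\in\p$.
\end{lem}

\begin{proof}
Number the generators so that $z_1,\dots,z_q$ is a transcendence basis over $\kappa$ of the residue field of $\p$. Consider the abstract $O$-algebra with generators $z_1,\dots,z_q$ and relations $[z_i,z_j]=\eta\omega_{ij}$. It is free over $O$ on the ordered monomials. Let $\cK$ be its localisation at the elements which are non-zero modulo $\m$. Then $O$ embeds in $\cK$, every element of $\cK$ is an element of $O$ times a unit, and $\cK/\m\cK=\kappa(z_1,\dots,z_q)$. The ring $\cK$ maps to $\cB_\p$, and $\cP_\p/\m\cP_\p$ has finite dimension $p\ge1$ over $\cK/\m\cK$. Lift a basis to $u_1,\dots,u_p\in\cP_\p$.

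We claim that this is a basis of $\cP_\p$ over $\cK$. Put $U=\sum\cK u_i$. There is a divisor $\pi'\in\m$ of $\pi$ such that the generators of $\cP$ and all $z_ju_i$ lie in $U+\pi'\cP_\p$. Modulo $\pi'$ all rings are commutative, so the image of $U$ in $\cP_\p/\pi'\cP_\p$ is a $\cB$-submodule containing the generators. An element $s\notin\p$ acts on the images of the $u_i$ by a matrix over $\cK/\pi'\cK$ which is invertible modulo $\m$, hence invertible. So this submodule is stable under $s^{-1}$. Thus $\cP_\p=U+\pi'\cP_\p$, and $\cP_\p=U$ because $\pi'$ is nilpotent. A non-trivial relation can be written as $c\sum k_iu_i=0$ with $0\ne c\in O$ and some $k_i$ a unit. By assumption this gives $\sum k_iu_i\in\m\cP_\p$, which is impossible. This proves the claim.

In case (a) put $t(i)=0$ for all $i$. In case (b) choose the basis of $\cP_\p/\m\cP_\p$ adapted to its $\p$-adic filtration, and let $t(i)$ be the filtration degree of the $i$-th vector. For $a\in\cB_\p$ write $au_i=\sum_ja_{ij}u_j$ with $a_{ij}\in\cK$. In both cases $a_{ij}\in\pi\cK$ if $t(j)<t(i)$. For $a\in\cB_\p f+\cB_\p g$ this holds also if $t(j)=t(i)$.

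Let $a,b\in\cB_\p f+\cB_\p g$. Then
$$abu_i=\sum_j\big(b_{ij}a+[a,b_{ij}]\big)u_j.$$
If $t(j)\le t(i)$, then $b_{ij}$ is central. If $t(j)>t(i)$, the coefficient of $u_i$ in $[a,b_{ij}]u_j$ lies in $\eta\pi\cK=0$. Hence $(ab)_{ii}=\sum_jb_{ij}a_{ji}$. In each of these products one factor lies in $\pi\cK$ and is central. Therefore $\sum_i[a,b]_{ii}=0$.

If $h\notin\p$, take $a=h^{-1}f$ and $b=g$. Then $[a,b]=\lambda+[h^{-1},g]f$. The last term lies in $\eta\cB_\p f$, so its diagonal entries vanish. We obtain $p\lambda=0$, a contradiction.
\end{proof}

\subsection{Coefficients in an arbitrary differential ring}

Let $R$ be a commutative $\Q$-algebra with commuting derivations $\partial_1,\dots,\partial_n$. Let $\cD_R$ be the ring of finite formal sums $\sum a_\alpha\partial^\alpha$ with $[\partial_i,a]=\partial_i(a)$. The order filtration has associated graded ring $R[\xi_1,\dots,\xi_n]$, on which the commutator induces the Poisson bracket. A quotient $\cM$ of the left module $\cD_R^e$ inherits a filtration $\cM_0\subset\cM_1\subset\dots$. For noetherian $R$ the next statement is Gabber's theorem.

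\begin{prop}\label{gabber}
If $f,g\in R[\xi]$ act nilpotently on $\gr\cM$, then so does $\{f,g\}$.
\end{prop}

\begin{proof}
We use Taylor expansion to make the coefficients central, and then enlarge the center as in Chevalley's extension theorem for valuations.

The Rees ring of $\cD_R$ is generated by $R[\hbar]$ and $\xi_i=\hbar\partial_i$. It acts on $\cL_0=\bigoplus_j\cM_j\hbar^j$, which has no $\hbar$-torsion and satisfies $\cL_0/\hbar\cL_0=\gr\cM$. Lift $f$ and $g$ to the Rees ring and write $[f,g]=\hbar h$, so that $h$ lifts $\{f,g\}$. Choose $q\ge1$ such that the ideal $(f,g)^q$ annihilates $\gr\cM$. Suppose that $h$ is not nilpotent on $\gr\cM$.

(i) Introduce variables $\tau,y_1,\dots,y_n$ and put $\eta=\tau^{2q}$ and $\hbar=\tau\eta$. Adjoin to $R[\tau,y]$ commuting elements $\xi_i$ with
$$[\xi_i,\tau]=0,\qquad[\xi_i,a]=\hbar\,\partial_i(a)\quad(a\in R),\qquad[\xi_i,y_j]=\eta\delta_{ij}.$$
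This ring acts on $\Q[\tau,y]\otimes_{\Q[\hbar]}\cL_0$, where $\xi_i$ acts as $\eta\,\partial/\partial y_i\otimes1+1\otimes\xi_i$. Let $\cA$ and $\cL$ be the $\tau$-adic completions of the ring and the module. Then $\cA/\eta\cA$ is commutative, $\cL$ is finitely generated without $\tau$-torsion, and
$$\cL/\eta\cL=\Q[\tau,y]/(\eta)\otimes_\Q\gr\cM.$$
For $a\in R$ the element $\sum_\alpha(-\tau y)^\alpha\partial^\alpha(a)/\alpha!$ commutes with all $\xi_i$. So it lies in the center $A$ of $\cA$, and it is congruent to $a$ modulo $\tau$. Hence, modulo any power of $\tau$, the $y_i$ and $\xi_i$ generate $\cA$ over $A$.

By assumption $h$ is not nilpotent on $\cL/\tau\cL$. This property passes to every module $\cL'$ with
\begin{equation}\label{comm}
\cL\subset\cL'\subset\tau^{-c}\cL\qquad\text{for some }c,
\end{equation}
because $h^N\cL'\subset\tau\cL'$ implies $h^{N(c+1)}\cL\subset\tau\cL$. The two-sided ideal $\mathfrak a=\cA f+\cA g+\eta\cA$ satisfies $\mathfrak a^q\cL\subset\tau^{2q}\cL$. Replacing $\cL$ by the finitely generated module $\sum_{i<q}\tau^{-2i}\mathfrak a^i\cL$, we may therefore assume that
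\begin{equation}\label{small}
f\cL+g\cL\subset\tau^2\cL.
\end{equation}
Fix finitely many generators $v_\nu$ of $\cL$.

(ii) For a commutative $A$-algebra $B$, let $\cL_B$ be $B\otimes_A\cL$ modulo its $\tau$-torsion. Call $B$ \emph{admissible} if $h$ is not nilpotent on $\cL_B/\tau\cL_B$. Since $B\otimes_A\cA$ is commutative modulo $\tau$, failure of admissibility means that $h^Nv_\nu\in\tau\cL_B$ for some $N$ and all $\nu$. Hence direct limits of admissible algebras are admissible.

Let $B$ be admissible, $a\in B$ and $c\ge1$. We claim that one of
$$B'=B[T]/(\tau^cT-a),\qquad B''=B[T]/(aT-\tau^c)$$
is admissible. Put $t=a/\tau^c$ and $\cL^j=\sum_{0\le i\le j}t^i\cL_B\subset\cL_B[\tau^{-1}]$. Then $\cL_{B'}=\bigcup_j\cL^j$, and $\cL_{B''}$ is the sum of the images of the $t^{-i}\cL_B$ in $\cL_B[\tau^{-1},t^{-1}]$.

Suppose that neither algebra is admissible. For $B''$, clearing denominators gives $N$ and $j_0\geq 1$ with $h^Nt^jv_\nu\in\tau\cL^j$ for all $j\ge j_0$. The module $\cL^j/\cL^{j-1}$ is generated by the $t^jv_\nu$ and annihilated by $\tau^c$. Therefore
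$$h^{Nc}\cL^j\subset\cL^{j-1}\qquad(j\ge j_0).$$
For $B'$ we get $h^{N'}\cL_B\subset\tau\cL^{j_1}$ for some $N'$ and $j_1$, and hence $h^{N'}\cL^{j_0}\subset\tau\cL^{j_0+j_1}$. Together these inclusions show that $h$ is nilpotent on $\cL^{j_0}/\tau\cL^{j_0}$. As $\cL_B\subset\cL^{j_0}\subset\tau^{-cj_0}\cL_B$, the argument after (\ref{comm}) contradicts the admissibility of $B$. This proves the claim.

(iii) Apply the claim to all pairs $(a,c)$ with $a\in A$ by transfinite recursion, taking direct limits at limit ordinals. Repeat this with the resulting algebra, and so on countably many times. Pass to the limit and divide by the $\tau$-torsion. We obtain an admissible algebra $B$ without $\tau$-torsion in which, for all $a$ and $c$, either $\tau^c$ divides $a$ or $a$ divides $\tau^c$. Equivalently, every element of $B[\tau^{-1}]$ lies in $B$ or has an inverse in $B$. In particular, if $a$ divides a power of $\tau$ and $b\in B$, then one of $a,b$ divides the other.

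Put $\m=\sqrt{\tau B}$, a proper ideal by admissibility. Elements outside $\m$ divide $\tau$. If $a,b\notin\m$ and, say, $a$ divides $b$, then $ab$ divides $b^2$ and so $ab\notin\m$. Thus $\m$ is prime and $B\subset B_\m\subset\tau^{-1}B$. As in (\ref{comm}), $B_\m$ is admissible, and it inherits the divisibility properties. So we may assume that $B$ is local with maximal ideal $\m$.

(iv) Put $\varpi=\tau^2\eta$, $O=B/\varpi B$, $\cB=O\otimes_A\cA$ and $\cP=\cL_B/\varpi\cL_B$. If $c\in B\setminus\varpi B$, then $\varpi=cc'$ with $c'\in\m$. Since $\cL_B$ has no $\tau$-torsion, the kernel of $c$ on $\cP$ is $c'\cP$, and this persists under localisation. By admissibility, some minimal prime $\p$ in the support of $\cP/\m\cP$ does not contain $h$. In view of (\ref{small}), this contradicts Lemma \ref{trace}(a) with $\pi=\tau^2$ and $\lambda=\tau\eta$.
\end{proof}

\subsection{The order of vanishing of a formal solution}

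Proposition \ref{gabber} gives no bounds. To obtain them we count multiplicities, in the manner of the zero estimates of transcendence theory. We use three known facts.

\emph{Nilpotent approximation} \cite{Bellaiche}. Let $X_1,\dots,X_p$ be smooth vector fields whose brackets of length at most $k$ span the tangent space at a point. There are coordinates $x_i$ centered there and integers $1\le w_i\le k$ with the following property. If $x_i$ has weight $w_i$ and $\partial_i$ has weight $-w_i$, then the Taylor series of $X_a$ contains only terms of weight at least $-1$, and the parts $\hat X_a$ of weight $-1$ are bracket generating at the origin. By homogeneity they are bracket generating at every point of $\C^n$. So each $\partial_i$ is a combination of their brackets with polynomial coefficients.

\emph{Gr\"obner bases} \cite{AL}. In a quadric algebra of solvable type with $q$ generators over a field, a left ideal generated in degree at most $\delta$ has a Gr\"obner basis in degree at most $2(\delta^2/2+\delta)^{2^q}$. We apply this to the real algebra $\cC$ with generators $t_0,t_1,t_2,y_1,\dots,y_n,\xi_1,\dots,\xi_n,\tau,\eta$, which commute except for $[\xi_i,y_i]=\eta$. We use the lexicographic order with $t_0$ largest and $\eta$ smallest.

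\emph{B\'ezout's inequality.} If an ideal in a polynomial ring in $q$ variables is generated in degree at most $\delta$, where $\delta\ge1$, then the quotient has length at most $\delta^q$ at each of its minimal primes.

\begin{prop}\label{mult}
Let $X_1,\dots,X_p$ be as above and $\ell\ge1$. Let $B_a$ be $e\times e$ matrices of linear differential operators of order less than $\ell$ with coefficients in $\R[[x]]$. If $v\in\R[[x]]^e$ satisfies $X_a^\ell v=B_av$ for all $a$, and its jet of order $(4ke\ell)^{2^{21n^2}}$ vanishes, then $v=0$.
\end{prop}

\begin{proof}
(i) \emph{Rescaling.} Use the coordinates above. Put $b=k\ell$ and $\eta=\tau^b$, and substitute $x_i=\tau^{w_i}y_i$ and $\xi_i=\eta\,\partial/\partial y_i$. Let $\cW$ be the $\tau$-adic completion of the $\R[\tau]$-algebra generated by the $y_i$ and $\xi_i$. For $|\beta|\le\ell$ we have
$$(\tau\eta)^\ell x^\gamma\partial^\beta=\tau^jy^\gamma\xi^\beta,\qquad j=\ell+b(\ell-|\beta|)+w\cdot(\gamma-\beta).$$
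Here $|\gamma|\le j+b$, and $j>0$ if $|\beta|<\ell$. So the rows of $(\tau\eta)^\ell(X_a^\ell-B_a)$ lie in $\cW^e$. Modulo $\tau$ they equal $\hat X_a(y,\xi)^\ell\epsilon_\nu$, where $\epsilon_\nu$ is the standard basis. Modulo $\tau^{c+1}$ they are polynomials in $\tau,y,\xi$ of degree at most $2c+b+\ell$.

Let $\cL$ be the quotient of $\cW^e$ by these rows, and write
$$\cL_c=\tau^c\cL/\tau^{c+1}\cL=\R[y,\xi]^e/I_c,\qquad I_0\subset I_1\subset\dots$$
Call a prime of $\R[y,\xi]$ \emph{relevant} if it does not contain all $\xi_i$.

(ii) \emph{Multiplicities drop.} Let $\p$ be a relevant minimal prime in the support of $\cL_c$. We claim that $(\cL_{c+b})_\p$ has smaller length than $(\cL_c)_\p$. Otherwise $\tau^b:(\cL_c)_\p\to(\cL_{c+b})_\p$ is bijective. Then Lemma \ref{trace}(b) applies to
$$O=\R[\tau]/(\tau^{b+1}),\qquad\pi=\tau,\qquad\lambda=\eta,\qquad\cP=\tau^c\cL/\tau^{c+b+1}\cL,$$
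and shows that $\p$ is closed under the Poisson bracket. As $\p$ contains all $\hat X_a(y,\xi)$, it contains all $\xi_i$, a contradiction.

(iii) \emph{Degrees.} Let $z\ge\max(c,4ke\ell)$ and $\delta=z^{2^{2n+7}}$. We claim that $I_c$ is generated in degree at most $\delta$. Let $\cC'\subset\cC$ be the subalgebra on the generators other than $t_0$, and identify $\epsilon_\nu$ with $t_1^{\nu-1}t_2^{e-\nu}$. Let $I\subset\cC'$ be the left ideal generated by the rows truncated modulo $\tau^{c+1}$, and by all $(\eta-\tau^b)\epsilon_\nu$ and $\tau^{c+1}\epsilon_\nu$. Then
$$I\cap\tau^c\cC'=\big(t_0\cC I+(1-t_0)\tau^c\cC\big)\cap\cC'.$$
The left ideal in parentheses is generated in degree at most $3z$. Since $(3z)^2/2+3z\le z^4/2$, it has a Gr\"obner basis in degree at most $\delta$. The basis elements free of $t_0$ generate $I\cap\tau^c\cC'$. This ideal is graded by the degree in $t_1,t_2$ and vanishes below degree $e-1$. Take the components of degree $e-1$ of its generators, divide by $\tau^c$, and put $\tau=\eta=0$. This gives generators of $I_c$, and proves the claim.

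The $e\times e$ minors of these generators have degree at most $e\delta$. They generate an ideal $\mathfrak f_c$ which annihilates $\cL_c$ and defines its support. By B\'ezout's inequality, $\cL_c$ has length at most $e(e\delta)^{2n}$ at each minimal prime of its support. By (ii), none of the relevant ones lies in the support of $\cL_{c'}$, where
$$c'=c+be(e\delta)^{2n}\le\delta^{2n+1}\le z^K,\qquad K=2^{3n+8}.$$
So passing from $c$ to $c'$ lowers the dimension of the support outside $\{\xi=0\}$. Start with $c=0$ and $z_0=4ke\ell$. After $2n+1$ steps we reach $c\le z_0^{K^{2n+1}}$ such that $\cL_c$ is supported in $\{\xi=0\}$.

For this $c$, the image of $\mathfrak f_c$ in $\R[\xi]$ under $y\mapsto0$ has no complex zero other than the origin. By B\'ezout's inequality its colength is at most $N'=z_0^{K^{2n+2}}$. So it contains all monomials of degree at least $N'$. Note that $K^{2n+2}\le2^{21n^2}$ for $n\ge2$.

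(iv) \emph{Conclusion.} For $|\alpha|\ge N'$ and every $\nu$ there are thus $Q,Q_i\in\cW^e$ such that
$$\tau^c\Big(\xi^\alpha\epsilon_\nu-\sum_iy_iQ_i-\tau Q\Big)=0\quad\text{in }\cL.$$
The rescaled solution $\tilde v=v(\tau^{w_1}y_1,\dots,\tau^{w_n}y_n)$ defines a $\cW$-linear map from $\cL$ to $\R[y][[\tau]]$, which has no $\tau$-torsion. Let $\mathfrak a\subset\R[[\tau]]$ be the ideal generated by all
$$(\xi^\beta\tilde v^\nu)|_{y=0}=\tau^{b|\beta|+w\cdot\beta}\,\partial^\beta v^\nu(0).$$
The generators with $|\beta|<N'$ vanish by hypothesis. The others lie in $\tau\mathfrak a$ by the relation above. Hence $\mathfrak a=0$ and $v=0$.
\end{proof}

\section{Prolongation of overdetermined systems}\label{sec4}

\subsection{Systems of finite type along a bracket generating distribution}

\begin{thm}\label{main}
For all $n\ge2$ and $e,r,k\ge1$ there is an integer $N=N(n,e,r,k)$ with the following property. Let $H\subset TM$ be bracket generating of step at most $k$. Put $V=J^NE$ and $L=j^N$, and let $\tilde\nabla$ be any linear connection on $V$. Then for every differential operator $D$ on $E$ of order at most $r$ and of finite type along $H$ we have:
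\begin{enumerate}
\item There is a bundle map $C:V\to T^*M\otimes V$ such that, over every open subset of $M$, the operator $L$ induces a bijection
$$\{s\in\Gamma(E):D(s)=0\}\leftrightarrow\{\Sigma\in\Gamma(V):\tilde\nabla\Sigma+C(\Sigma)=0\}.$$
Its inverse is given by the projection $V\to E$.
\item Two solutions on a connected open set coincide if at one point they have the same jet of order
$$N_1=(4kne^2r)^{2^{21n^2}}.$$
\item If $D$ is linear, then (1) holds with $N_1$ in place of $N$ and with a vector bundle map $C$.
\end{enumerate}
\end{thm}

The proof is divided into three steps.

\subsection*{1. Step - Consequences of the linearised system}

Choose local coordinates and trivialise the bundles, so that the jet bundles have coordinates $(x,u_\beta)$. For an open set $\cO\subset J^rE$ over the chart, let $R$ be the ring of smooth functions of finite jet order on the preimage of $\cO$ in $J^\infty E$. Let $\partial_i$ be the total derivatives. The linearisation of $D$ is the matrix $\Lambda=\sum_\beta(\partial D/\partial u_\beta)\,\partial^\beta$ over $\cD_R$.

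\begin{prop}\label{Q}
There are integers $N_0$ and $q$, depending only on $n,e,r,k$, such that every $u_0\in\cR$ has a neighbourhood $\cO$ with the following property. For each $\alpha$ with $|\alpha|=N_0$ there is a matrix $Q_\alpha$ over $\cD_R$ such that
\begin{equation}\label{Qeq}
Q_\alpha\Lambda=\partial^\alpha\,\mathrm{Id}+\text{terms of order less than }|\alpha|,
\end{equation}
and $Q_\alpha(D)\in R^e$ has jet order at most $q$. If $D$ is linear, then near every point of $M$ there are linear differential operators $Q_\alpha$ satisfying (\ref{Qeq}) for $|\alpha|=N_1+1$.
\end{prop}

\begin{proof}
Let $X_1,\dots,X_p$ be a local frame of $H$. The symbol at $u_0$ is a matrix with $e$ columns whose rows are homogeneous polynomials in $\zeta_a=\zeta(X_a)$. Its $e\times e$ minors have degree at most $er$ and no common zero in $\C^p\setminus\{0\}$. The ideal they generate contains a regular sequence of $p$ forms of degree $er$, hence all forms of degree $\ell=ner$. By Cramer's rule, the rows generate the whole component of degree $\ell$ of $\R[\zeta]^e$. This says that a linear map depending smoothly on $u$ is onto at $u_0$. So it has a smooth right inverse on a neighbourhood $\cO$. Using (1) of Definition \ref{def}, we obtain matrices $P_a$ and $B_a$ over $\cD_R$ with
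\begin{equation}\label{Pa}
P_a\Lambda=X_a^\ell\,\mathrm{Id}-B_a,\qquad\operatorname{ord}P_a<\ell,\quad\operatorname{ord}B_a<\ell,
\end{equation}
whose coefficients have jet order at most $r+\ell$. After shrinking the chart we also have
\begin{equation}\label{span}
\partial_i=\sum_{|I|\le k}c_i^IX_{[I]},
\end{equation}
where the $X_{[I]}$ are the iterated brackets. Adding zero fields, we may assume that $p=n$.

Let $R_0$ be the ring of differential polynomials over $\Q$ in indeterminates standing for the $c_i^I$ and for the coefficients of the $X_a$ and $B_a$, modulo the differential ideal expressing (\ref{span}). It depends only on $n,e,r,k$. Let $\cM$ be the quotient of $\cD_{R_0}^e$ by the rows of all $X_a^\ell\,\mathrm{Id}-B_a$. The symbols of the $X_a$ act nilpotently on $\gr\cM$. By Proposition \ref{gabber} so do the symbols of their brackets, and by (\ref{span}) so do all $\xi_i$. Hence $\cM=\cM_{N_0-1}$ for some $N_0$. This gives finitely many identities over $R_0$,
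$$\sum_aQ_{\alpha a}(X_a^\ell\,\mathrm{Id}-B_a)=\partial^\alpha\,\mathrm{Id}+\text{terms of lower order},\qquad|\alpha|=N_0.$$
Map them to $R$ and put $Q_\alpha=\sum_aQ_{\alpha a}P_a$. The orders of the $Q_{\alpha a}$ and of the differential polynomials in them do not depend on $D$. This gives $q$.

If $D$ is linear, then $\Lambda=D$, and (\ref{Pa}) holds over the ring of smooth functions on a neighbourhood of any given $x\in M$. Form $\cM$ over this ring. As before, it is finitely generated as a module over the functions. If $\m_x$ is the ideal of $x$, then the dual of $\cM/\m_x\cM$ is the space of formal solutions at $x$ of the equations $X_a^\ell v=B_av$. So Proposition \ref{mult} gives $\cM=\cM_{N_1}+\m_x\cM$. By Nakayama's lemma, $\phi\cM\subset\cM_{N_1}$ for a function $\phi$ with $\phi(x)=1$. Dividing by $\phi$ near $x$ gives the last assertion.
\end{proof}

\subsection*{2. Step - Solving for the highest derivatives}

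Fix $N\ge N_0+2q$ with $N\ge(r+1)^n+n+1$. In the linear case take $N=N_1$ instead, which also satisfies the second inequality.

\begin{prop}\label{Theta}
There is a smooth section $\Theta$ of $J^{N+1}E\to J^NE$ such that $j^{N+1}s=\Theta(j^Ns)$ for every local solution $s$ of $D(s)=0$. If $D$ is linear, $\Theta$ can be chosen linear.
\end{prop}

\begin{proof}
In the linear case, (\ref{Qeq}) gives $\Theta$ locally, and we patch with a partition of unity on $M$.

In general, let $\cO$ be as in Proposition \ref{Q}. Write a multi-index of length $N+1$ as $\alpha+\gamma$ with $|\alpha|=N_0$, and put $G=\partial^\gamma Q_\alpha(D)$. By the chain rule, the components of $G$ are sums of functions of jet order at most $q$ times products of components of $u_{\beta_1},\dots,u_{\beta_t}$, where $|\beta_i|>q$ and $\sum_i(|\beta_i|-q)\le|\gamma|$. Since $2(N+1-q)>|\gamma|$, at most one factor in each product has order greater than $N$. Thus
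$$G=\Phi+\sum_{|\beta|>N}c_\beta u_\beta,$$
where $\Phi$ and the matrices $c_\beta$ have jet order at most $N$. In particular, $c_\beta$ is the coefficient of $\partial^\beta$ in the linearisation of $G$.

Let $s$ be a solution with $j^rs$ in $\cO$. The linearisation of $G$ along $s$ is $\partial^\gamma Q_\alpha\Lambda$. Indeed, each term in which a coefficient of $\partial^\gamma Q_\alpha$ is varied has a derivative of $D(s)=0$ as a factor. By (\ref{Qeq}), $c_{\alpha+\gamma}=\mathrm{Id}$ along $s$, and the other $c_\beta$ vanish along $s$. Since $G$ vanishes along $s$, we get
$$\partial^{\alpha+\gamma}s=-\Phi(j^Ns).$$
These equations define $\Theta$ over $\cO$. Over $J^rE\setminus\cR$ any section will do. As $J^{N+1}E\to J^NE$ is an affine bundle, we can patch with a partition of unity on $J^rE$.
\end{proof}

\subsection*{3. Step - Building the equation into the bundle map $C$}

The equation of Proposition \ref{Theta} may have more solutions than $D(s)=0$. We exclude them by adding a term which is incompatible with the symmetry of partial derivatives.

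Choose a complement $W$ to $S^{N+1}T^*M\otimes E$ in $T^*M\otimes S^NT^*M\otimes E\subset T^*M\otimes V$. Its rank is
$$e\binom{N+n-1}{N}\frac{N(n-1)}{N+1}\ge eN\ge\operatorname{rank}(J^rE)+1+n.$$
By transversality there is a fiberwise injective vector bundle map $\theta:J^rE\oplus\R\to W$. Choose bundle metrics. Define $\Delta:J^rE\to J^rE\oplus\R$ by $\Delta=(D^*D,0)$ if $D$ is linear, where $D^*$ is the fiberwise adjoint, and by $\Delta=(0,|D|^2)$ otherwise. The zero set of $\Delta$ is $\cR$. We regard $\Delta$ as a map on $V$.

Using the inclusion $J^{N+1}E\subset J^1V$, define $C$ by
\begin{equation}\label{C}
\tilde\nabla\Sigma+C(\Sigma)=j^1\Sigma-\Theta(\Sigma)+\theta\Delta(\Sigma).
\end{equation}
The difference of $j^1\Sigma$ and $\tilde\nabla\Sigma$ depends only on the value of $\Sigma$. So $C$ is a bundle map $V\to T^*M\otimes V$, which is linear if $D$ is.

\begin{proof}[Proof of Theorem \ref{main}]
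If $D(s)=0$, then (\ref{C}) vanishes for $\Sigma=j^Ns$. Conversely, suppose that (\ref{C}) vanishes. Its projection to $T^*M\otimes J^{N-1}E$ does not involve $\theta$ and says that $\partial_i\Sigma_\beta=\Sigma_{\beta+1_i}$ for $|\beta|<N$. Hence $\Sigma=j^Ns$, where $s$ is the projection of $\Sigma$ to $E$. Then $j^1\Sigma-\Theta(\Sigma)$ lies in $S^{N+1}T^*M\otimes E$, while $\theta\Delta(\Sigma)$ lies in $W$. So both vanish, and $D(s)=0$. This proves (1) and (3).

For (2), let $s$ and $s'$ be solutions with the same $N_1$-jet at $x$, and put $v=s'-s$. Then $v$ is annihilated by the linear operator $\int_0^1\Lambda_{s+tv}\,dt$, where $\Lambda_{s+tv}$ is the linearisation along $s+tv$. Near $x$ the $r$-jets of all $s+tv$ are close to $u=j^r_xs\in\cR$, so this operator satisfies (1) of Definition \ref{def} there. Its symbol at $x$ is that of $D$ at $u$, so it also satisfies (2) near $x$. By part (3) of the theorem, $j^{N_1}v$ is parallel for a linear connection near $x$, and so $v=0$ near $x$. Thus the set on which the $N_1$-jets agree is open and closed.
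\end{proof}

\begin{cor}\label{lin}
Let $D$ be linear and of finite type along a bracket generating distribution of step at most $k$. Then its solution space has dimension at most $e\binom{N_1+n}{n}$. Moreover, a distributional section $s$ is smooth wherever $D(s)$ is.
\end{cor}

\begin{proof}
The bound is the rank of $J^{N_1}E$. If $D(s)$ is smooth and $s$ is locally of Sobolev class $t$, then (\ref{Qeq}) shows that $s$ is locally of class $t+1$.
\end{proof}

\begin{rem}
The bracket condition cannot be omitted. If it fails on an open set, the Frobenius theorem gives coordinates on a smaller open set with $dx_1|_H=0$. For any symbols which factor as in Definition \ref{def}, the operators $\sum_{|\alpha|=r_j}\sigma_j^\alpha\partial^\alpha$ then annihilate all functions of $x_1$. Thus, for distributions with constant growth vector, the conclusion of Theorem \ref{main}(1) holds locally for all lower order terms if and only if $H$ is bracket generating.
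\end{rem}

\begin{rem}
It would not be enough to require, point by point, that all characteristic covectors annihilate $H$. With $H$ as in Example \ref{heis}, consider
$$\partial_xf=\partial_yf=0,\qquad \exp(-1/x^2)\,(\partial_zf-\lambda(x)f)=0.$$
Here $\lambda$ is smooth for $x\neq0$, equals $j$ near $x=2^{-j}$, and it and each of its derivatives grow at most polynomially in $1/|x|$. The characteristic covectors are the multiples of $dz$ over $x=0$, and they annihilate $H$. For any $N$, the local solutions $j^{-N-1}\exp(jz)$ have $N$-jets at $(2^{-j},0,0)$ tending to zero, while $\partial_z^{N+1}f=1$ there. So there is no continuous $\Theta$ as in Proposition \ref{Theta}.
\end{rem}

\begin{rem}
We do not claim that the exponent in $N_1$ is optimal. For non-linear $D$, the order $N$ in (1) is uniform, but our proof gives no formula for it.
\end{rem}

\subsection{Linear systems on contact manifolds}

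In corank one, the trace argument gives a much better bound than Corollary \ref{lin}. For a linear operator $D$ of finite type along $H$, let $\cN_x$ be the quotient of $S(H_x)\otimes E_x^*$ by the submodule generated by the rows of the symbol. It is finite dimensional, and dual to the space of polynomial solutions of the constant coefficient system on $H_x$ defined by the symbol.

\begin{prop}\label{contact}
Let $H$ be bracket generating of corank one, for example a contact distribution. Let $D$ be linear and of finite type along $H$, and put $m=\min_x\dim\cN_x$. Then the solution space of $D(s)=0$ has dimension at most $m^2$.
\end{prop}

\begin{proof}
Let $\cS$ be the solution space, and let $\cS_j(x)\subset\cS^*$ be the span of the functionals $s\mapsto\partial^\alpha s^\nu(x)$ with $|\alpha|\le j$. By Theorem \ref{main}, $\cS$ is finite dimensional and $\cS_j(x)=\cS^*$ for large $j$. By semicontinuity, there is an open set on which the $\cS_j$ and the graded pieces of $\cN$ have constant rank, $\cN$ has rank $m$, and two sections $X,Y$ of $H$ have a bracket $Z=[X,Y]$ transversal to $H$. We work there.

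Differentiation of $\cS^*$-valued functions makes $G=\bigoplus_j\cS_j/\cS_{j-1}$ a graded module over $S(TM)=S(H)[Z]$. It is a quotient of $\cN[Z]$. Setting $Z=1$ identifies the component of degree $j$ of $\cN[Z]$ with $\cN_{\le j}$. Let $t$ be the top degree of $\cN$. For $j<t$ the ranks of the $\cN_{\le j}$ are distinct and less than $m$. So the ranks of the $G_j$ with $j<t$ add up to at most $m(m-1)/2$. For $j\ge t$ we have $G_j=\cN/K_j$ with $K_j+HK_j\subset K_{j+1}$. It suffices to show that these ranks decrease strictly until they reach zero, since they then add up to at most $m(m+1)/2$.

Suppose that $K_j=K_{j+1}$. Then $Z:G_j\to G_{j+1}$ is bijective, $K_j$ is a submodule, and $H$ acts on $\cN/K_j$ by commuting nilpotent endomorphisms. After shrinking the open set, choose a frame of $G_j$ in which they are strictly upper triangular. Lift it to a column $u$ of sections of $\cS_j$. For every section $X'$ of $H$ we have
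$$X'u\equiv A_{X'}Zu+A'_{X'}u\mod\cS_{j-1},$$
with commuting strictly upper triangular matrices $A_{X'}$. For an arbitrary vector field, such as $[X,Z]$, the corresponding matrix is upper triangular. Using $XZ=ZX+[X,Z]$ we find
$$XYu\equiv A_YA_XZ^2u+(A_YA_X'+A_Y'A_X+T)Zu\mod\cS_j,$$
with $T$ strictly upper triangular. Subtract the same formula for $YXu$. As $Zu$ gives a frame of $G_{j+1}$, we obtain
$$\mathrm{Id}=[A_Y,A_X']+[A_Y',A_X]+T',$$
with $T'$ strictly upper triangular. Taking traces gives $G_j=0$.
\end{proof}

\begin{ex}
In the notation of Example \ref{heis}, the system $Xf=Y^mf=0$ has $\dim\cN_x=m$. All polynomials in $y,z$ of degree less than $m$ solve it. They span a space of dimension $m(m+1)/2$, so Proposition \ref{contact} is optimal up to a factor of two.
\end{ex}

\begin{ex}\label{five}
For the symmetrised second derivative of a function along a contact distribution in dimension three, the bundle $V$ of \cite{N2} has rank $4$. The system
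$$X^2f=0,\qquad Y^2f=0,\qquad(XY+YX)f=3Zf$$
has the same ordinary principal symbol, but it has the five independent solutions $1$, $x$, $y$, $z+xy$ and $xz$. So no linear operator $L$ can turn it into a closed system on a bundle of rank $4$. A larger bundle is therefore unavoidable in Theorem \ref{main}.
\end{ex}

\subsection{Semi-linear systems on regular infinitesimal flag manifolds of arbitrary type}

We return to terms of lower weighted order. If the center of $\g_0$ has dimension $d>1$, the natural operators have $d$ components, of orders $r_1\le\dots\le r_d$. Section 5.3 of \cite{N2} treats perturbations of weighted order less than $r_1$, and discusses linear operators for $d=2$. We allow in each $D_j$ arbitrary terms of weighted order less than $r_j$. The proof rests on the classical separation of derivatives into principal and parametric ones, and works on any filtered manifold. We use the notation of Section \ref{weighted}, and $j^i$ now denotes weighted jets.

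\begin{thm}\label{mixed}
Let $M$ be a filtered manifold of depth $k$. Suppose that the $V_i$ are subbundles, that $V_i=0$ for $i>N$, and that for every $i$ the map
\begin{equation}\label{onto}
(\sigma_j)_{r_j=i}:V_i'\to\bigoplus_{r_j=i}F_j
\end{equation}
is onto. Let $\tilde\nabla$ be a linear connection on $V=V_0\oplus\dots\oplus V_N$. Let $L=(L_0,\dots,L_N):\Gamma(E)\to\Gamma(V)$ be a linear operator such that $L_0=\mathrm{id}$, and $L_i$ has weighted order at most $i$ with a weighted symbol which is bijective on $V_i$.

Let each $D_j$ be the sum of a linear operator with weighted symbol $\sigma_j$ and an arbitrary operator of weighted order less than $r_j$. Then there is a bundle map $C:V\to T^*M\otimes V$, linear if $D$ is, such that $L$ and the projection $V\to V_0=E$ induce inverse bijections between the solutions of $D(s)=0$ and those of $\tilde\nabla\Sigma+C(\Sigma)=0$.
\end{thm}

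Such operators $L$ exist: for $L_i$ take any vector bundle projection $\cJ^iE\to V_i$.

\begin{proof}
Put $L_i=0$ for $i>N$. For $i\ge1$ consider the operator $s\mapsto(j^{i-r_j}D_j(s))_{r_j<i}$. By the chain rule it is linear up to terms of weighted order less than $i$. Its weighted symbol has kernel $V_i'$, which is a subbundle because (\ref{onto}) is onto with kernel $V_i$. So the image $W_i$ of this symbol is a subbundle too. Let $P_i:\cJ^iE\to W_i$ be the composition of the operator with a linear projection onto $W_i$.

The map
$$\big(L_i,\,P_i,\,(D_j)_{r_j=i}\big):\cJ^iE\to V_i\oplus W_i\oplus\bigoplus_{r_j=i}F_j$$
is affine on the fibers of $\cJ^iE\to\cJ^{i-1}E$. Its linear part is injective, hence bijective by a count of dimensions. We can therefore define bundle maps $\Psi_i:V\to\cJ^iE$ recursively. Put $\Psi_0(\Sigma)=\Sigma_0$, and let $\Psi_i(\Sigma)$ be the unique jet $u$ over $\Psi_{i-1}(\Sigma)$ with
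$$L_i(u)=\Sigma_i,\qquad P_i(u)=0,\qquad D_j(u)=0\quad(r_j=i).$$
By uniqueness, every solution of $D(s)=0$ satisfies $j^is=\Psi_i(Ls)$.

Fix $N^*\ge N+k$ with $N^*\ge r_j$ for all $j$. The operator $\tilde\nabla\circ L$ has weighted order at most $N^*$, so we can define
$$C(\Sigma)=-(\tilde\nabla\circ L)(\Psi_{N^*}(\Sigma)).$$
This is linear if $D$ is. If $D(s)=0$, then $\tilde\nabla Ls+C(Ls)=0$.

Conversely, suppose that $\tilde\nabla\Sigma+C(\Sigma)=0$. Put $s=\Sigma_0$ and $u_i=\Psi_i(\Sigma)$. Let $\nabla$ be a connection preserving the grading of $V$. Since $\tilde\nabla-\nabla$ is a tensor and $L(u_{N^*})=\Sigma$, we have
\begin{equation}\label{graded}
\nabla_X\Sigma_a=(\nabla_X\circ L_a)(u_{a+p})\qquad\text{for }X\in\Gamma(T^{-p}M),\ 1\le p\le k,\ 0\le a\le N.
\end{equation}
We show by induction that $u_i=j^is$, which is clear for $i=0$. Suppose that $u_{i-1}=j^{i-1}s$. Then $\Sigma_a=L_as$ for $a<i$, and $D_j(s)=0$ for $r_j<i$. Hence $P_i(j^is)=0=P_i(u_i)$, and $\delta=u_i-j^is$ lies in $V_i'$.

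For $X\in\gr_{-p}(TM)$ with $p\le i$, define $\delta_X\in\cU_{-(i-p)}^*\otimes E$ by $\delta_X(w)=\delta(Xw)$. By (\ref{Vi}), $\delta_X$ lies in $V_{i-p}$. If $i-p>N$, it vanishes. Otherwise (\ref{graded}) shows that $\nabla_X\circ L_{i-p}$ takes the same value on $u_i$ and on $j^is$. So the weighted symbol of $L_{i-p}$ annihilates $\delta_X$, and again $\delta_X=0$. The products $Xw$ span $\cU_{-i}$, so $\delta=0$.

Thus $u_{N^*}=j^{N^*}s$, which gives $\Sigma=Ls$ and $D(s)=0$.
\end{proof}

Now let $\g$ be a $|k|$-graded semisimple Lie algebra. As in \cite{N2}, let $M$ carry a regular infinitesimal flag structure with a reduction to $G_0^{ss}$. Let $\alpha_1,\dots,\alpha_d$ be the simple roots defining the grading, $\omega_1,\dots,\omega_d$ their fundamental weights, and $\g_{-1}=\bigoplus_j\g_{-1,j}$ the corresponding decomposition. If this decomposition exists only over $\C$, as for CR-structures, we use complex bundles and complex linear symbols.

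Let $\E$ be an irreducible representation of $G_0^{ss}$ whose dual has highest weight $\lambda$, and let $r_1,\dots,r_d\ge1$. Let $\F_j=\circledcirc^{r_j}\g_{-1,j}^*\circledcirc\E$ be the Cartan product and $\sigma_j:\cU_{-r_j}^*\otimes E\to F_j$ the natural projection. Let $\V$ be the irreducible representation of $\g$ whose dual has highest weight $\mu=\lambda+\sum_j(r_j-1)\omega_j$.

\begin{cor}\label{flag}
For every $d$ and all $r_1,\dots,r_d$, the conclusion of Theorem \ref{mixed} holds for these symbols, with a bundle $V$ of rank $\dim\V$. In particular, if $D$ is linear, its solution space has dimension at most $\dim\V$, and this bound is attained.
\end{cor}

\begin{proof}
Let $f_j\in\g_{-\alpha_j}$ be a root vector and $v\in\E^*$ a highest weight vector. Then $\sigma_j^*(\F_j^*)$ is the $\g_0^{ss}$-submodule of $\cU(\g_-)\otimes\E^*$ generated by $f_j^{r_j}\otimes v$. View $\cU(\g_-)\otimes\E^*$ as the generalised Verma module with highest weight $\mu$. By \cite[\S21.4]{Humphreys}, the vectors $f_j^{r_j}\otimes v$ are annihilated by all positive root vectors and generate the maximal proper submodule. Hence
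$$\big(\cU(\g_-)\otimes\E^*\big)\Big/\sum_j\cU(\g_-)\,\sigma_j^*(\F_j^*)\cong\V^*.$$
So the $V_i$ are associated bundles whose ranks add up to $\dim\V$.

Grade $\cU(\g_-)$ by the coefficients of $-\alpha_1,\dots,-\alpha_d$. In this $\mathbb Z^d$-grading, $\sigma_j^*(\F_j^*)$ has $j$-th degree $r_j$ and all other degrees zero, while $\cU(\g_-)\sigma_l^*(\F_l^*)$ has positive $l$-th degree. So the dual of (\ref{onto}) is injective, and Theorem \ref{mixed} applies.

Finally, on the nilpotent group of $\g_-$ take the left invariant homogeneous operators with symbols $\sigma_j$. Their polynomial solutions of weighted degree $i$ form a copy of the fiber of $V_i$. So the bound is attained.
\end{proof}

\begin{rem}
The splitting operator and the connection constructed in \cite{N2} are admissible choices for $L$ and $\tilde\nabla$. Thus Corollary \ref{flag} is the main theorem of that article without the assumption on the center of $\g_0$.
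\end{rem}

\end{document}
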